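\documentclass{amsproc}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\BC}{\mathbb C}\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}\newcommand{\BN}{\mathbb N}
\newcommand{\bJ}{\boldsymbol J}\newcommand{\bG}{\boldsymbol\Gamma}
\newcommand{\bl}{\boldsymbol\lambda}\newcommand{\bs}{\boldsymbol s}
\newcommand{\ba}{\boldsymbol a}\newcommand{\br}{\mathbf r}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}\newcommand{\dx}{d^{\times}}
\renewcommand{\Re}{\mathrm{Re}\,}
\newtheorem{thm}{Theorem}[section]\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bessel Functions over Complex Numbers in Arbitrary Rank]{On the Fourier Transform of Bessel Functions over Complex Numbers: Arbitrary Rank}
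\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $n$ successive Fourier transforms carry the Bessel function of a principal series of $\mathrm{SO}_{2n+1}(\BC)$ to that of $\mathrm{Sp}_{2n}(\BC)$. The case $n=1$ is Qi's complex Weber--Hardy formula. We find the optimal range of convergence, which extends the known one already for $n=1$. We also prove an inversion formula for all spectral parameters, and evaluate the integral twisted by an arbitrary character.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Representation Theoretic Motivations}
Put $\psi(z)=\exp(2\pi i(z+\bar z))$. Let $dz$ be twice the Lebesgue measure on $\BC$, and $\dx z=dz/|z|^2$. For even $m$, the Bessel functions of $\mathrm{PGL}_2(\BC)$ are
\[
\bJ_{\mu,m}(z)=\frac{2\pi^2}{\sin 2\pi\mu}\,(J_{\mu,m}-J_{-\mu,-m})(4\pi\sqrt z),\qquad J_{\mu,m}(z)=J_{-2\mu-\frac m2}(z)J_{-2\mu+\frac m2}(\bar z).
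\]
Qi defines them for odd $m$ as well, and proves \cite[Theorem 1.2]{Qi} that
\begin{equation}\label{eq:Qi}
\int_{\BC^\times}\bJ_{\mu,m}(x)\,\psi(-x/t)\,|x/t|\,\dx x=\tfrac12\,\psi(t/2)\,\bJ_{\frac\mu2,\frac m2}(t^2/16)
\end{equation}
when $m$ is even and $|\Re\mu|<\frac12$. Over the reals, the corresponding formulae of Weber and Hardy underlie the Bessel identities of Baruch and Mao \cite{BM}. Formula \eqref{eq:Qi} plays this role at complex places in the work of Chai and Qi \cite{CQ1,CQ2}. Complex formulae of Weber--Schafheitlin type, again in rank one, followed in \cite{Qi2,Qi3}.

The Shimura--Waldspurger correspondence exists in every rank, between $\mathrm{SO}_{2n+1}$ and the metaplectic cover of $\mathrm{Sp}_{2n}$ \cite{AB,GI}. Our aim is to establish \eqref{eq:Qi} in this generality, and at the same time to remove its restrictions on $\mu$, on the parity of $m$, and on the character $|x|$.

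\subsection{Statement of Results}
Let $\kappa=2\pi i$. For a pair $\ba=(a,a')$ of complex numbers with $[\ba]=a-a'\in\BZ$, write
\[
z^{\ba}=z^a\bar z^{a'},\qquad \bG(\ba)=i^{[\ba]}(2\pi)^{1-a-a'}\,\Gamma(a)/\Gamma(1-a').
\]
A scalar $c$ is identified with the pair $(c,c)$. On $T=(\BC^\times)^n$ put $z_0=1$, $y_j=z_j/z_{j-1}$ and $\theta_j=z_j\,\partial/\partial z_j$. Consider the Toda operators
\[
H^B=\sum_{j}\theta_j^2-\kappa^2y_1-2\kappa^2\sum_{j\geq2}y_j,\qquad
H^C=\sum_{j}\theta_j^2-4\kappa^2y_1^2-2\kappa^2\sum_{j\geq2}y_j .
\]
For $X=B,C$ and $\lambda\in\BC^n$ in general position, let $F^X_\lambda(z)$ be the power series in $y_1,\dots,y_n$, with constant term $1$, for which $z^\lambda F^X_\lambda(z)$ is an eigenfunction of $H^X$. These are the fundamental Whittaker series of \cite{Has}.

Let $W$ be the group of signed permutations. Let $\mu\in\BC^n$, $m\in(2\BZ)^n$ and $\bl=(\lambda,\lambda')=(\mu+\frac14m,\mu-\frac14m)$. We define
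\begin{equation}\label{eq:J}
\bJ^X_{\mu,m}(z)=\sum_{w\in W}c^X(w\bl)\,z^{w\bl}F^X_{w\lambda}(z)F^X_{w\lambda'}(\bar z),\qquad
c^X(\bl)=\prod_{\alpha>0}\bG(-\langle\bl,\alpha^\vee\rangle).
\end{equation}
The positive coroots $\alpha^\vee$ are $e_j\pm e_i$ $(i<j)$, together with $2e_j$ if $X=B$ and $e_j$ if $X=C$. At singular values of $\mu$ one takes the limit. For $X=B$ we also allow all $m_j$ to be odd; then \eqref{eq:J} is defined on the double cover of $T$ given by $\sqrt{z_1\cdots z_n}$. When $n=1$, Euler's reflection formula gives $\bJ^B_{\mu,m}(z)=\bJ_{\mu,m}(z)$ and $\bJ^C_{\mu,m}(z)=\bJ_{\mu/2,m/2}(z^2)$.

\begin{rem}
We show in Proposition \ref{prop:Bessel} that $\bJ^B_{\mu,m}$ and $\bJ^C_{\mu,m}$ are entire in $\mu$, and that they are the Bessel functions of the principal series of $\mathrm{Spin}_{2n+1}(\BC)$ and $\mathrm{Sp}_{2n}(\BC)$ induced from $z^{\bl}$. For even $m$ the former representation factors through $\mathrm{SO}_{2n+1}(\BC)$. For Bessel functions on $\mathrm{GL}_n(\mathbb R)$, see \cite{But,Kim}.
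\end{rem}

Like \eqref{eq:Qi}, our integrals converge only conditionally. We use the convention
\begin{equation}\label{eq:trunc}
\int f(x)\,\dx x=\lim_{\epsilon\to0,\ R\to\infty}\int_{\BC^\times}f(x)\big(\omega(x/R)-\omega(x/\epsilon)\big)\,\dx x,
\end{equation}
where $\omega\in C_c^\infty(\BC)$ is radial and equal to $1$ near $0$. Convergence means that the limit exists for every such $\omega$ and does not depend on it. Multiple integrals are iterated, the leftmost differential being integrated first. For $x,t\in T$ put
\[
\Lambda(x,t)=\frac{x_1}{t_1}+\frac{t_2}{x_1}+\frac{x_2}{t_2}+\cdots+\frac{t_n}{x_{n-1}}+\frac{x_n}{t_n}.
\]
Here is our main result.

\begin{thm}\label{thm:main}
Let $n\geq1$ and $m\in(2\BZ)^n$.

{\rm(1)} If $|\Re\mu_j|<\frac12+\frac14|m_j|$ for all $j$, then
\begin{equation}\label{eq:main}
\int\!\cdots\!\int\bJ^B_{\mu,m}(x)\,\psi(-\Lambda(x,t))\prod_j\Big|\frac{x_j}{t_j}\Big|\,\dx x_n\cdots\dx x_1=2^{-n}\,\psi(t_1/2)\,\bJ^C_{\mu,m}(t/4).
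\end{equation}
This range is optimal: for generic $\mu$ outside it, the innermost integral diverges at some values of the other variables.

{\rm(2)} For every $\mu\in\BC^n$,
\begin{equation}\label{eq:inv}
\int\!\cdots\!\int\bJ^C_{\mu,m}(t/4)\,\psi\big(t_1/2+\Lambda(x,t)\big)\prod_j\Big|\frac{x_j}{t_j}\Big|\,\dx t_1\cdots\dx t_n=2^{n}\,\bJ^B_{\mu,m}(x).
\end{equation}
In both formulae, each integral converges locally uniformly in $\mu$ and in the remaining variables.
\end{thm}

The word ``generic'' is made precise in \S\ref{sec:Toda}; it excludes countably many hyperplanes.

\begin{rem}
The metaplectic cover splits over $\BC$, and the two principal series in \eqref{eq:main} correspond under the theta correspondence \cite{AB}. For $n=1$, \eqref{eq:main} is \eqref{eq:Qi} in the range $|\Re\mu|<\frac12+\frac14|m|$. We do not treat the real place, nor the matching of test functions on the two groups.
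\end{rem}

The kernel has a history. Gerasimov, Lebedev and Oblezin \cite{GLO1,GLO2} introduced the real exponential analogue of $\psi(t_1/2+\Lambda(x,t))$, as an intertwiner between quadratic Toda Hamiltonians of types $B_n$ and $BC_n$. Real $BC_n$ wave functions are constructed in \cite{BDK}. In type $A$, kernels of this shape occur in Givental's integrals \cite{Giv} and in Jacquet's Fourier transform of Kloosterman integrals \cite{Jac2}. From \cite{Qi} we take the idea of identifying a Fourier transform through differential equations and asymptotics.

Our proof has an algebraic step and an analytic step. First, we transport the whole commuting family of Toda operators through the $n$ Fourier transforms. Second, we use these operators to prove convergence and the absence of boundary terms. The asymptotics are then read off at the regular singular point $y=0$, so stationary phase is not needed.

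The argument applies to an arbitrary twist. Let $\nu\in\BC$, $l\in\BZ$ and $\bs=(s,s')=(\nu+\frac14l,\nu-\frac14l)$. Let $F^s_\lambda$ be the series attached as above to
\[
H^s=\sum_j\theta_j^2-\tfrac14\kappa^2y_1^2-\kappa\big(s-\tfrac12\big)y_1-2\kappa^2\sum_{j\geq2}y_j .
\]

\begin{thm}\label{thm:twist}
Suppose that $m_j\equiv l\pmod 2$ for all $j$. Put $\sigma_j^\pm=\nu\pm\mu_j+\frac14|l\pm m_j|$, and let $\Omega$ be the set of $\mu$ for which all $\sigma^\pm_j$ have positive real part. For $\mu\in\Omega$,
\begin{multline*}
\int\!\cdots\!\int\bJ^B_{\mu,m}(x)\,\psi(-\Lambda(x,t))\,(x_1\cdots x_n)^{\bs}\,\dx x_n\cdots\dx x_1\\
=\psi(t_1/2)\sum_{w\in W}c^B(w\bl)\,F^s_{w\lambda}(t)F^{s'}_{w\lambda'}(\bar t)\prod_j\bG\big((w\bl)_j+\bs\big)(-t_j)^{(w\bl)_j+\bs}.
\end{multline*}
The convergence is locally uniform. For generic $\mu\notin\Omega$ the innermost integral diverges at some values of the other variables.
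\end{thm}

For $n=1$, Kummer's equation gives $F^s_\lambda(t)=e^{-\kappa t/2}M(s+\lambda;1+2\lambda;\kappa t)$. We obtain a formula in which $m$ may be odd. Its right side is a hypergeometric function of the complex field, of the kind studied by Neretin \cite{Ner}.

\begin{cor}
Let $n=1$, $m\equiv l\pmod2$ and $\mu\in\Omega$. Then
\begin{multline*}
\int\bJ_{\mu,m}(x)\,\psi(-x/t)\,x^{\bs}\,\dx x=\sum_\pm\bG(\mp2\bl)\,\bG(\bs\pm\bl)\,(-t)^{\bs\pm\bl}\\
\times M(s\pm\lambda;1\pm2\lambda;\kappa t)\,M(s'\pm\lambda';1\pm2\lambda';\kappa\bar t).
\end{multline*}
\end{cor}

\section{Preliminaries}

Throughout, $m$ and $\bs$ are fixed, with $m_j\equiv l\pmod 2$, and $\BN=\{0,1,\dots\}$. All functions depend holomorphically on $\mu$, and all bounds are locally uniform in $\mu$.

\subsection{The Gamma Function of $\BC$}
The reflection and duplication formulae give
\begin{equation}\label{eq:dup}
\bG(-2\ba)\,\bG(\ba+\tfrac12)=\tfrac12(-4)^{-\ba}\,\bG(-\ba).
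\end{equation}
Let $\mathscr S(\BC^\times)$ be the space of smooth functions that decay rapidly, with all derivatives, at $0$ and $\infty$. For $g\in\mathscr S(\BC^\times)$ put
\[
\widetilde g(\ba)=\int g(x)x^{\ba}\dx x,\qquad \check g(x)=\int g(t)\psi(-x/t)\dx t .
\]
Tate's local functional equation states that, for $\Re(a+a')>0$,
\begin{equation}\label{eq:Tate}
\widetilde{\check g}(\ba)=(-1)^{[\ba]}\,\bG(\ba)\,\widetilde g(\ba).
\end{equation}
In this sense $\bG(\ba)=\int x^{\ba}\psi(x)\dx x$.

\begin{lem}\label{lem:test}
If $a\notin\BZ$, there is $g\in\mathscr S(\BC^\times)$ with $\check g\in\mathscr S(\BC^\times)$ and $\widetilde g(\ba)\neq0$.
\end{lem}

\begin{proof}
Choose $g$ with a single angular frequency and $\widetilde g(\ba+\zeta)=e^{\zeta^2}\sin\pi(a+\zeta)$. The sine cancels the poles of $\bG(\ba+\zeta)$. By \eqref{eq:Tate}, the Mellin transform of $\check g$ is entire and decays rapidly in vertical strips.
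\end{proof}

\subsection{Toda Systems}\label{sec:Toda}
Let $\cA$ be the algebra generated by the $y_j$ and $\theta_j$. Its elements are uniquely finite sums $\sum_{\br\in\BN^n}y^{\br}f_{\br}(\theta)$, with polynomials $f_{\br}$. Give each $\theta_j$ weight $1$ and each $y_j$ a weight $1$ or $2$; this filters $\cA$.

By a \emph{Toda system} we mean an algebra homomorphism $p\mapsto D_p$ from $\BC[\xi_1,\dots,\xi_n]^W$ to $\cA$ such that $D_p$ has weight at most $\deg p$, and its term with $\br=0$ is $p(\theta-s)$. Its \emph{Hamiltonian} is $H=D_{\langle\xi,\xi\rangle}$. Each of our systems has a companion $\overline D_p$, constructed in the same way from $\bar z,\bar\theta,s'$ in place of $z,\theta,s$. The constant $\kappa$ is not conjugated. A \emph{solution} is a distribution $\Psi$ on $T$ with
\[
D_p\Psi=p(\lambda)\Psi,\qquad\overline D_p\Psi=p(\lambda')\Psi\qquad\text{for all }p.
\]
A smooth function is \emph{moderate} if each of its derivatives is bounded by a power of $\|z\|=2\max_j|z_j|^{\pm1}$. We call $\mu$ \emph{generic} if $\langle\mu,\beta\rangle\notin\BQ+\BQ\nu$ for all nonzero $\beta\in\BZ^n$. Let $q_1=1,\dots,q_{|W|}$ be a homogeneous basis of $\BC[\xi]$ over $\BC[\xi]^W$.

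\begin{lem}\label{lem:sol}
{\rm(1)} If $D\in\cA$ has weight at most $N$, then modulo the left ideal generated by the $D_p-p(\lambda)$ we have $D\equiv\sum_ib_i(y,\lambda)q_i(\theta)$, with polynomials $b_i$ of weight at most $N$ in $y$.

{\rm(2)} Solutions are smooth, and tempered solutions are moderate.

{\rm(3)} For generic $\mu$, each solution is uniquely of the form
\begin{equation}\label{eq:exp}
\Psi(z)=\sum_{w\in W}c_w(\Psi)\,z^{w\bl+\bs}F_{w\lambda}(z)\overline F_{w\lambda'}(\bar z).
\end{equation}
Here $F_\lambda$ is the unique power series in $y$ with constant term $1$ such that $z^{\lambda+s}F_\lambda$ is an eigenfunction of $H$, and it is entire in $y$. The series $\overline F_{\lambda'}$ is attached in the same way to the companion.
\end{lem}

\begin{proof}
(1) Write $f=\sum q_ip_i$ with invariant $p_i$. Then
\[
f(\theta)\equiv\sum q_i(\theta)\big(p_i(\theta)-D_{p_i}+p_i(\lambda)\big).
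\]
If $f$ is homogeneous, the terms with nonconstant $p_i$ now have lower order, and the weight has not increased. Induct on the order.

(2) By (1), the vector $V=(q_i(\theta)q_j(\bar\theta)\Psi)$ satisfies a first order system that expresses all $\theta_kV$ and $\bar\theta_kV$ in terms of $V$, with coefficients polynomial in $y,\bar y,\mu$. Hence $V$ is smooth, and the local solutions form a space of dimension at most $|W|^2$. On a ball of radius $\|z\|^{-N}$ about $z$, with $N$ large, we have $V=\mathsf R\cdot V(z)$, where the matrix $\mathsf R$ is holomorphic in $\mu$ and $\|\mathsf R-1\|\leq\frac12$. Testing against a positive bump function on this ball bounds $V(z)$ by a power of $\|z\|$. It also shows that holomorphy in $\mu$ as a distribution implies pointwise holomorphy.

(3) Apart from $\langle\theta-s,\theta-s\rangle$, all terms of $H$ have order at most one. The recursion for the coefficient of $z^\beta$ in $F_\lambda$ thus has the nonzero factor $\langle\beta,2\lambda+\beta\rangle\asymp|\beta|^2$ on one side. On the other side are boundedly many neighbouring earlier coefficients, with factors $O(|\beta|)$. So $F_\lambda$ exists, is unique, is entire in $y$, and is meromorphic in $\lambda$. Since $D_p$ commutes with $H$, uniqueness shows that $z^{\lambda+s}F_\lambda$ has eigenvalue $p(\lambda)$ under $D_p$.

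The $|W|^2$ products $z^{w\lambda+s}F_{w\lambda}\cdot\bar z^{w'\lambda'+s'}\overline F_{w'\lambda'}$ are linearly independent, so they span the local solutions. They are eigenvectors of the monodromy, which is trivial only for $w=w'$.
\end{proof}

The next lemma recovers the coefficients $c_w$ from integrals in one variable.

\begin{lem}\label{lem:coef}
Let $\mu$ be generic, $\Psi$ a moderate solution, $1\leq k\leq n$ and $g\in\mathscr S(\BC^\times)$. Let $z(\rho,x)$ be the point $(\rho,\rho^2,\dots,\rho^n)$ with its $k$-th coordinate multiplied by $x$. As $\rho\to0^+$, the integral $\int\Psi(z(\rho,x))g(x)\dx x$ has an asymptotic expansion in the powers $\rho^{E_w+r}$, where $r\in\BN$ and $E_w=2\sum_jj((w\mu)_j+\nu)$. The $E_w$ are distinct modulo $\BZ$, and the coefficient of $\rho^{E_w}$ is $c_w(\Psi)\,\widetilde g((w\bl)_k+\bs)$.
\end{lem}

\begin{proof}
For $\rho\leq|x|\leq1/\rho$ all $|y_j|\leq1$. There, truncating the series in \eqref{eq:exp} at degree $N$ changes them by $O(\rho^N(|x|+|x|^{-1})^N)$. The other values of $x$ contribute $O(\rho^N)$ for every $N$, both for $\Psi$ and for the truncated sum, because $g$ decays rapidly. The $E_w$ are distinct modulo $\BZ$ because $(1,2,\dots,n)$ has trivial stabilizer in $W$.
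\end{proof}

\subsection{Preliminaries on the Bessel Functions $\bJ^X_{\mu,m}$}
Let $G=\mathrm{Spin}_{2n+1}(\BC)$ if $X=B$, and $G=\mathrm{Sp}_{2n}(\BC)$ if $X=C$. Its maximal torus is the double cover of $T$, respectively $T$. The simple roots are $y_1$, respectively $y_1^2$, and $y_2,\dots,y_n$. The longest Weyl element is $w_0=-1$.

Let $U$ be the maximal unipotent subgroup and $\delta$ the modulus character. Fix a pinning $(x_\alpha)$, and let $\psi_U$ be the character of $U$ with $\psi_U(x_\alpha(r))=\psi(r)$ for simple $\alpha$. Lift the simple reflections $w_\alpha$ by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and lift $w_0$ along a reduced word. Give each root subgroup the measure $dr$.

Let $(\pi,I(\bl))$ be the smooth principal series unitarily induced from $z^{\bl}$, and put $f^\circ(u)=f(\dot w_0^{-1}u)$ for $u\in U$. Then $\int_Uf^\circ f'^\circ$ pairs $I(\bl)$ with $I(-\bl)$. The Jacquet integrals $\ell^\pm_{\bl}(f)=\int_Uf^\circ\psi_U^{\mp1}$ extend to continuous functionals that are entire in $\mu$ (\cite{Jac1}, \cite[Theorem 15.4.1]{Wal}). Let $\eta_{\bl}$ be the distribution vector of $I(\bl)$ that represents $\ell^-_{-\bl}$. On the big cell,
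\[
\eta_{\bl}(u_1z\dot w_0^{-1}u_2)=z^{\bl}\delta^{1/2}(z)\psi_U(u_2).
\]
The Bessel distribution of $I(\bl)$ is $\cJ_{\bl}(\Phi)=\ell^+_{\bl}(\pi(\Phi)\eta_{\bl})$.

From now on, $h_1=\frac12$ and $h_j=1$ for $j\geq2$.

\begin{prop}\label{prop:Bessel}
The function $\bJ^X_{\mu,m}$ is entire in $\mu$ and moderate, and on the big cell
\begin{equation}\label{eq:kernel}
\cJ_{\bl}(u_1z\dot w_0^{-1}u_2)=\psi_U(u_1u_2)\,\delta^{1/2}(z)\,\bJ^X_{\mu,m}(z).
\end{equation}
Moreover, $\Psi_n=(z_1\cdots z_n)^{\bs}\bJ^B_{\mu,m}$ is a solution of a Toda system $\cD_n$ in which all $y_j$ have weight $2$, with Hamiltonian
\[
H_n=\sum_j(\theta_j-s)^2-2\kappa^2\sum_jh_jy_j .
\]
\end{prop}

\begin{proof}
For a Schwartz function $\Phi$ on $G$, the value $(\pi(\Phi)\eta_{\bl})(g)$ is $\ell^-_{-\bl}$ applied to the projection of $\Phi(g^{-1}\cdot)$ to $I(-\bl)$. So $\cJ_{\bl}$ is tempered and entire in $\mu$. By equivariance, \eqref{eq:kernel} holds with some tempered distribution $J$ in place of $\bJ^X_{\mu,m}$.

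Identify the centre of the enveloping algebra with $\BC[\xi]^W$. By Kostant's construction \cite{Kos,Eti}, it acts on $J$ through commuting operators $D_p$, polynomial in $\theta$ and the simple roots $z^\alpha$, with constant term $p(\theta)$. In a Poincar\'e--Birkhoff--Witt monomial, each factor $z^\alpha$ comes from two root vectors. Hence $D_p$ has weight at most $\deg p$ if each $z^\alpha$ has weight $2$. The Casimir element gives $\langle\theta,\theta\rangle-\kappa^2\sum_{\alpha\text{ simple}}\langle\alpha,\alpha\rangle z^\alpha=H^X$. The antiholomorphic centre gives the companion.

Thus $(z_1\cdots z_n)^{\bs}J$ is a tempered solution of a Toda system, where we take $\bs=0$ if $X=C$. By Lemma \ref{lem:sol} it is moderate and has an expansion \eqref{eq:exp}. The coefficients $c_w$ are meromorphic in $\mu$ by Cramer's rule. It remains to prove that $c_w=c^X(w\bl)$.

For simple $\alpha$, put $\bl_\alpha=\langle\bl,\alpha^\vee\rangle$ and $(M_\alpha f)(g)=\int f(\dot w_\alpha^{-1}x_\alpha(r)g)\,dr$. The element $\dot w_0\dot w_\alpha^{-1}$ commutes with $x_\alpha(r)$ \cite[Proposition 9.3.5]{Spr}. So the Bruhat decomposition in $\mathrm{SL}_2$ gives
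\[
(M_\alpha f)^\circ(u)=\int r^{\bl_\alpha}f^\circ(x_\alpha(r)u)\,\dx r .
\]
Hence the transpose of $M_\alpha$ is $(-1)^{[\bl_\alpha]}M_\alpha$. The same formula determines the constant in the functional equation of the Jacquet integral \cite{Jac1,Sha}:
\[
\ell^\pm_{w_\alpha\bl}\circ M_\alpha=(\pm1)^{[\bl_\alpha]}\,\bG(\bl_\alpha)\,\ell^\pm_{\bl}.
\]
It follows that $M_\alpha\eta_{\bl}=\bG(\bl_\alpha)\eta_{w_\alpha\bl}$. Therefore $\cJ_{w_\alpha\bl}=\cJ_{\bl}$, and the long intertwining operator $M_{w_0}$ satisfies $M_{w_0}\eta_{\bl}=c^X(-\bl)\eta_{-\bl}$.

Now let $\mu$ be generic with $\Re\mu$ strictly dominant. Let $\Phi$ be compactly supported in the big cell, $v=\pi(\Phi)\eta_{\bl}$, and $z=(\rho,\dots,\rho^n)$ with $\rho\to0^+$. By dominated convergence,
\[
z^{\bl}\delta^{-1/2}(z)\,\ell^+_{\bl}(\pi(z)v)=\int_Uv^\circ(u)\psi_U^{-1}(zuz^{-1})\,du\longrightarrow(M_{w_0}v)(1)=c^X(-\bl)\int\Phi\,\eta_{-\bl}.
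\]
On the other hand, $\ell^+_{\bl}(\pi(z)v)=\int\Phi(g)\cJ_{\bl}(zg)\,dg$, and the term $w=w_0$ dominates in \eqref{eq:exp}. So the limit is also $c_{w_0}\int\Phi\,\eta_{-\bl}$. Thus $c_{w_0}=c^X(-\bl)$, and this persists for all generic $\mu$ by meromorphy. The $W$-invariance of $\cJ_{\bl}$ gives the other coefficients.
\end{proof}

\section{Algebraic Lemmas for Toda Systems}\label{sec:alg}

For $1\leq k\leq n$, define the partial Fourier transform
\[
(\cF_k\Psi)(z)=\int\Psi(z_1,\dots,z_{k-1},x,z_{k+1},\dots,z_n)\,\psi(-x/z_k)\,\dx x .
\]
Let $\nabla=z_k^{-1}(\theta_k-1)$. Let $\cB_k$ be the algebra generated by $z_k$, the $z_j^{\pm1}$ with $j\neq k$, all $\theta_j$, and, if $k<n$, also $\nabla$. Formal integration by parts gives $\cF_kD=D^\flat\cF_k$ for $D\in\cB_k$. Here $\flat$ is the homomorphism that fixes all $\theta_j$ and the $z_j$ with $j\neq k$, and satisfies
\begin{equation}\label{eq:flat}
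z_k^\flat=\kappa^{-1}z_k\theta_k,\qquad\nabla^\flat=\kappa z_k^{-1}.
\end{equation}
Put $d=r_k-r_{k+1}$, with $r_{n+1}=0$, and $(\theta_k)_d=\Gamma(\theta_k+d)/\Gamma(\theta_k)$. Then $y^{\br}f(\theta)$ lies in $\cB_k$ exactly when $(\theta_k)_df(\theta)$ is a polynomial, and
\begin{equation}\label{eq:flat2}
\big(y^{\br}f(\theta)\big)^\flat=\kappa^{-d}\,y^{\br}\,(\theta_k)_d\,f(\theta).
\end{equation}

\subsection{A Chain of Toda Systems}

\begin{lem}\label{lem:chain}
Starting from $\cD_n$, the rule $\cD_{k-1}=e^{-h_k\kappa y_k}\,\cD_k^\flat\,e^{h_k\kappa y_k}$ defines Toda systems $\cD_{n-1},\dots,\cD_0$ with the following properties.

{\rm(1)} For $k\geq1$ we have $\cD_k\subset\cB_k$, and $\cD_k^\flat$ is a Toda system. In $\cD_k^\flat$ and $\cD_{k-1}$, the variable $y_k$ has weight $1$ and the other $y_j$ have weight $2$.

{\rm(2)} For $1\leq k<n$, the Hamiltonian $H_k$ arises from $H_n$ on replacing $\kappa^2y_{k+1}$ by $\kappa y_{k+1}(\theta_k-1)$. For $1\leq k\leq n$, $H_k^\flat$ arises from $H_n$ on replacing $\kappa^2y_k$ by $\kappa y_k\theta_k$. Finally, $H_0$ is $H^s$ with $\theta$ replaced by $\theta-s$.
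\end{lem}

\begin{proof}
We use descending induction on $k$. Clearly $\cD_n\subset\cB_n$. Let $k<n$, and let $V$ be the space of Laurent polynomials whose order in $z_k$ is at least $1$. The only term of $H_k$ that lowers this order is $-2\kappa z_{k+1}\nabla$. So $H_k$ preserves $V$, and it lowers by exactly one the order of any Laurent polynomial outside $V$.

Suppose that $f\in V$ and $D_pf\notin V$. Then the order of $H_k^ND_pf$ tends to $-\infty$ with $N$. But it equals the order of $D_pH_k^Nf$, which is bounded below. Hence $D_pV\subset V$. Applying $D_p$ to monomials shows that, when $d<0$, the coefficient $f_{\br}$ vanishes on $\theta_k=1,\dots,-d$. Thus $D_p\in\cB_k$.

By \eqref{eq:flat2}, $\flat$ raises the degree of $f_{\br}$ by $r_k-r_{k+1}$. This is exactly compensated by changing the weights of $(y_k,y_{k+1})$ from $(2,1)$ to $(1,2)$. The conjugation substitutes
\[
\theta_k\mapsto\theta_k+h_k\kappa y_k,\qquad\theta_{k-1}\mapsto\theta_{k-1}-h_k\kappa y_k,
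\]
and so preserves weights. Neither operation changes the term with $\br=0$.

The formula for $H_k^\flat$ follows from \eqref{eq:flat}. For $k\geq2$ we compute
\begin{multline*}
(\theta_k-s+\kappa y_k)^2+(\theta_{k-1}-s-\kappa y_k)^2-2\kappa y_k(\theta_k+\kappa y_k)\\
=(\theta_k-s)^2+(\theta_{k-1}-s)^2-2\kappa y_k(\theta_{k-1}-1),
\end{multline*}
and for $k=1$,
\[
(\theta_1-s+\tfrac12\kappa y_1)^2-\kappa y_1(\theta_1+\tfrac12\kappa y_1)=(\theta_1-s)^2-\tfrac14\kappa^2y_1^2-\kappa(s-\tfrac12)y_1 .
\]
These give $H_{k-1}$.
\end{proof}

\subsection{The Systems near $z_k=0$}
Let $\Psi$ be a solution of $\cD_k$, and put $\cM=\BC[\mu]\,\cB_k\overline{\cB}_k\Psi$. Let $\cR$ be the algebra generated over $\BC[\mu]$ by $z_k$, $\theta_k$ and the $z_j^{\pm1}$ with $j\neq k$.

\begin{lem}\label{lem:finite}
For $1\leq k<n$, the module $\cM$ is finitely generated over $\cR\overline{\cR}$.
\end{lem}

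\begin{proof}
Put $L=y_{k+1}(\theta_k-1)$, $\alpha=e_{k+1}-e_k$ and $\theta'=(\theta_j)_{j\neq k}$, so that $f(\theta)L=Lf(\theta+\alpha)$. We have $\BC[\mu]\cB_k=\sum\cR L^r\theta'^a$. The \emph{degree} $2r+|a|$ defines an algebra filtration, in which $L$ and the $\theta_j$ with $j\neq k$ commute up to lower degree.

Let $p$ be homogeneous of positive degree. A term $y^{\br}f(\theta)$ of $D_p$ is a monomial in $\cR$ times $L^rg(\theta)$, where $r=\max(0,r_{k+1}-r_k)$ and $\deg g=\deg f-r$. The weight bound gives
\[
2r+\deg g\leq\deg p-2\sum_{j\neq k+1}r_j .
\]
So, up to lower degree, $D_p$ equals its reduction $\sum_rL^rg_r(\theta)$ modulo the $y_j$ with $j\neq k+1$.

This reduction commutes with $\langle\theta-s,\theta-s\rangle-cL$, where $c=2\kappa$. Let $g_r^\circ$ be the homogeneous part of $g_r$ of degree $\deg p-2r$. Then $g_0^\circ=p$ and
\[
2r\langle\xi,\alpha\rangle\,g_r^\circ=-c\,\partial_\alpha g_{r-1}^\circ .
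\]
Write $\xi=\xi^\perp+\tau\alpha$ with $\xi^\perp$ orthogonal to $\alpha$. By invariance under the reflection in $\alpha$, we have $p(\xi)=P(\xi^\perp,\tau^2)$. The recursion is solved by
\[
S_p(\xi,L):=\sum_rL^rg_r^\circ(\xi)=P\big(\xi^\perp,\tau^2-cL/\langle\alpha,\alpha\rangle\big).
\]
Since $\theta_k$ has degree $0$, the leading part of $D_p-p(\lambda)$ is $S_p|_{\xi_k=0}$.

The invariants of positive degree vanish simultaneously only at $0$. So a common zero of the $S_p$ has $\xi^\perp=0$ and $cL=\langle\alpha,\alpha\rangle\tau^2$. If also $\xi_k=0$, then $\tau=0$ and $L=0$. Hence the $S_p|_{\xi_k=0}$ generate an ideal of finite codimension in $\BC[\xi',L]$. By induction on the degree, finitely many monomials $L^r\theta'^a$ generate $\BC[\mu]\cB_k$ over $\cR$ modulo the left ideal of the equations. The same holds for the companion system.
\end{proof}

\begin{lem}\label{lem:b}
Let $k=n$ and $b(\zeta)=\prod_j((\zeta-s)^2-\lambda_j^2)$. Then $b(\theta_n)\cM\subset z_n\cM$. The same holds for $\bar\theta_n$ and $\bar z_n$, with $s',\lambda'$ in place of $s,\lambda$.
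\end{lem}

\begin{proof}
Let $p_i$ be the elementary symmetric polynomials in $\xi_1^2,\dots,\xi_n^2$, and put $D=\sum_i(-1)^i(\theta_n-s)^{2n-2i}D_{p_i}$. Then $D\Psi=b(\theta_n)\Psi$, and the term of $D$ with $\br=0$ vanishes.

Modulo $y_n$, the operator $\theta_n$ is central, so $D$ commutes with $H_n$. Suppose that $D\not\equiv0$ modulo $y_n$, and let $y^{\br}f(\theta)$, with $y^{\br}=z^\beta\neq1$, be a surviving term of least total degree in $y$. The coefficient of $y^{\br}$ in $[H_n,D]$ is then $\langle\beta,2(\theta-s)+\beta\rangle f\neq0$, a contradiction. Hence $b(\theta_n)\Psi\in z_n\cM$. The lemma follows, because $[\theta_n,\cB_n]\subset z_n\cB_n=\cB_nz_n$.
\end{proof}

\section{Proof of Theorem \ref{thm:twist}}

\subsection{A Single Fourier Transform}

\begin{prop}\label{prop:step}
Let $1\leq k\leq n$, and let $\Psi$ be a moderate solution of $\cD_k$. If $k=n$, assume that $\mu\in\Omega$. Then $\cF_k\Psi$ converges locally uniformly and is a moderate solution of $\cD_k^\flat$. For generic $\mu$,
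\[
c_w(\cF_k\Psi)=(-1)^{[\ba]}\,\bG(\ba)\,c_w(\Psi),\qquad\ba=(w\bl)_k+\bs .
\]
\end{prop}

\begin{proof}
Let $v\in\cM$. In the notation of Proposition \ref{prop:conv}, the truncation \eqref{eq:trunc} of $\cF_kv$ equals $\int_\epsilon^RE(v,\phi;\rho)\,d\rho/\rho$, where $\phi=-(x\partial_x+\bar x\partial_{\bar x})\omega$. By that proposition it converges locally uniformly, and it is bounded by a power of $\|z\|$ uniformly in $\epsilon$ and $R$. Taking instead $\phi=\omega_1-\omega_2$ shows that the limit does not depend on $\omega$.

We next check that $\cF_kDv=D^\flat\cF_kv$, as distributions, for each generator $D$ of $\cB_k$. For the truncated integrals this is exact unless $D=\theta_k$ or $D=\nabla$. In these two cases, integration by parts leaves the additional terms
\[
E(v,x\partial_x\omega;\rho)\quad\text{and}\quad\rho^{-1}E(v,\partial_x\omega;\rho),
\]
respectively, at $\rho=\epsilon$ and $\rho=R$. They tend to $0$ by Proposition \ref{prop:conv}; note that $x\partial_x\omega$ is radial and that $\nabla$ occurs only for $k<n$. The same applies to $\overline{\cB}_k$. Thus $\cF_k\Psi$ is a tempered, hence moderate, solution of $\cD_k^\flat$.

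For generic $\mu$ we have $a\notin\BZ$, so we may take $g$ as in Lemma \ref{lem:test}. Fubini's theorem for the truncated integrals and dominated convergence give
\[
\int(\cF_k\Psi)(z(\rho,t))\,g(t)\,\dx t=\int\Psi(z(\rho,x))\,\check g(x)\,\dx x .
\]
Lemma \ref{lem:coef} yields $c_w(\cF_k\Psi)\,\widetilde g(\ba)=c_w(\Psi)\,\widetilde{\check g}(\ba)$. We conclude by \eqref{eq:Tate}, continued analytically.
\end{proof}

\subsection{Iteration}
Let $\mu\in\Omega$. Starting from the function $\Psi_n$ of Proposition \ref{prop:Bessel}, define
\[
\Psi_{k-1}=\psi(-h_ky_k)\,\cF_k\Psi_k\qquad(k=n,\dots,1).
\]
We have $\psi(-h_ky_k)=e^{-h_k\kappa y_k}e^{-h_k\kappa\bar y_k}$. So multiplication by this function takes moderate solutions of $\cD_k^\flat$ to moderate solutions of $\cD_{k-1}$, without changing the coefficients $c_w$. By Proposition \ref{prop:step}, all $n$ integrals converge, $\Psi_0$ solves $\cD_0$, and for generic $\mu$
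\[
c_w(\Psi_0)=c^B(w\bl)\prod_j(-1)^{[(w\bl)_j+\bs]}\,\bG\big((w\bl)_j+\bs\big).
\]
By Lemma \ref{lem:chain}(2), the series for $\cD_0$ are $F^s_\lambda$ and $F^{s'}_{\lambda'}$. By construction, $\psi(t_1/2)\Psi_0(t)$ is the integral in Theorem \ref{thm:twist}. This proves the formula for generic $\mu\in\Omega$. The integral is holomorphic on $\Omega$, so the formula holds on all of $\Omega$.

\subsection{Divergence outside $\Omega$}
Let $\mu$ be generic and $x=x_n$. By \eqref{eq:J},
\[
\Psi_n\cdot\psi(-x/t_n)=\sum_{j,\pm}x^{\bs\pm\bl_j}g_j^\pm(x,\bar x),
\]
with entire $g_j^\pm$. No $c^B(w\bl)$ vanishes, so no $g_j^\pm(0,0)$ vanishes identically in $x_1,\dots,x_{n-1}$. The angular average of the term $(j,\pm)$ is $|x|^{2\sigma_j^\pm}$ times a power series in $|x|^2$. The constant term of this series is a polynomial in $1/t_n$ or $1/\bar t_n$, whose leading coefficient is a nonzero multiple of $g_j^\pm(0,0)$.

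Hence, as $\epsilon\to0$, the truncated integral is a constant plus a series in the powers $\epsilon^{2\sigma}$, where $\sigma$ runs over the distinct nonzero numbers in the sets $\sigma_j^\pm+\BN$. For suitable $\omega$ and suitable values of the other variables, each $\epsilon^{2\sigma_j^\pm}$ has a nonzero coefficient. If some $\Re\sigma_j^\pm\leq0$, there is no limit. \qed

\section{Proof of Theorem \ref{thm:main}}

\subsection{The Direct Formula}
Take $\nu=\frac12$ and $l=0$ in Theorem \ref{thm:twist}. Then $x_j^{\bs}=|x_j|$, and $\Omega$ is the range in Theorem \ref{thm:main}(1). The substitution $z=t/4$ turns $H^C$ into $H^{1/2}$, so $F^{1/2}_\lambda(t)=F^C_\lambda(t/4)$. By \eqref{eq:dup},
\[
c^B(\bl)\prod_j\bG(\bl_j+\tfrac12)(-t_j)^{\bl_j+\frac12}=2^{-n}\,|t_1\cdots t_n|\;c^C(\bl)\,(t/4)^{\bl}.
\]
Summing over $W$ gives
\begin{equation}\label{eq:Psi0}
\Psi_0(t)=2^{-n}\,|t_1\cdots t_n|\;\bJ^C_{\mu,m}(t/4),
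\end{equation}
which is \eqref{eq:main}.

\subsection{The Inversion Formula}
For $1\leq k\leq n$, define
\[
(\mathcal G_k\Phi)(z)=\int\Phi(z_1,\dots,z_{k-1},t,z_{k+1},\dots,z_n)\,\psi(z_k/t)\,|z_k/t|^2\,\dx t .
\]

\begin{prop}\label{prop:back}
Let $\mu$ be arbitrary, and let $\Phi$ be a moderate solution of $\cD_k^\flat$. Then $\mathcal G_k\Phi$ converges locally uniformly and is a moderate solution of $\cD_k$. For generic $\mu$, with $\ba=(w\bl)_k+\bs$,
\[
c_w(\Phi)=(-1)^{[\ba]}\,\bG(\ba)\,c_w(\mathcal G_k\Phi).
\]
\end{prop}

\begin{proof}
Put $x=1/t$ and $\Phi^*(x)=|x|^2\Phi(1/x)$, so that $\mathcal G_k\Phi=|z_k|^2\int\Phi^*(x)\psi(xz_k)\dx x$. This change of variable preserves the class of truncations \eqref{eq:trunc}. The operators $t^{-1}$ and $t\theta_k$ become $x$ and $-\nabla$, where now $\nabla=x^{-1}(x\partial_x-1)$. By \eqref{eq:flat}, the operators of $\cD_k^\flat$ are therefore polynomial in $x$ and $\nabla$. Moreover,
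\[
y_k\theta_k=-z_{k-1}^{-1}\nabla,\qquad y_{k+1}=z_{k+1}x,
\]
and $y_k,y_{k+1}$ have weights $1,2$. For $k=n$ there is no $y_{k+1}$.

This is the situation of $\cD_k$ with $k<n$, with the roles of $y_k$ and $y_{k+1}$ exchanged. The proof of Lemma \ref{lem:finite} applies with $L=y_k\theta_k$, $c=2h_k\kappa$ and $\alpha=e_k-e_{k-1}$, where $e_0=0$. Indeed, it uses only that the reflection in $\alpha$ lies in $W$ and that the $k$-th coordinate of $\alpha$ is nonzero. So the estimates of Proposition \ref{prop:conv} hold for $\Phi^*$ with $\gamma=2$, for every $k$ and with no condition on $\mu$.

As in Proposition \ref{prop:step}, it follows that $\mathcal G_k\Phi$ converges and that $\mathcal G_kD^\flat\Phi=D\,\mathcal G_k\Phi$ for $D\in\cB_k$. Fourier inversion gives $g(t)=\int\check g(x)\psi(x/t)|x/t|^2\dx x$, and hence
\[
\int(\mathcal G_k\Phi)(z(\rho,x))\,\check g(x)\,\dx x=\int\Phi(z(\rho,t))\,g(t)\,\dx t .
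\]
Now apply Lemma \ref{lem:coef} and \eqref{eq:Tate}.
\end{proof}

\subsection{Conclusion}
By Proposition \ref{prop:Bessel}, the right side of \eqref{eq:Psi0} is moderate and entire in $\mu$. It solves $\cD_0$ for $\mu\in\Omega$, and so for all $\mu$. Apply to it the operations $\Phi\mapsto\mathcal G_k(\psi(h_ky_k)\Phi)$ for $k=1,\dots,n$. By Proposition \ref{prop:back}, all the integrals converge for every $\mu$, and the result is entire in $\mu$. For generic $\mu\in\Omega$ the result has the same coefficients $c_w$ as $\Psi_n$. It therefore equals $\Psi_n$ for all $\mu$. Written out, this is \eqref{eq:inv}. \qed

\appendix
\section{Convergence of the Integrals}

Here we prove the estimates used in Proposition \ref{prop:step}. They depend only on Lemma \ref{lem:sol} and \S\ref{sec:alg}. We write $v(x)$ for the value of $v$ at the point $z$ with $z_k$ replaced by $x$.

\begin{prop}\label{prop:conv}
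Under the hypotheses of Proposition \ref{prop:step}, let $v\in\cM$, $\phi\in C_c^\infty(\BC^\times)$, and
\[
E(v,\phi;\rho)=\int v(x)\,\psi(-x/z_k)\,\phi(x/\rho)\,\dx x .
\]
Then, for some $A$,
\[
E(v,\phi;\rho)\ll\rho^{-1}\|z\|^A\quad(\rho\geq1),\qquad E(v,\phi;\rho)\ll\rho^{\gamma}\|z\|^A\quad(\rho\leq1).
\]
If $k<n$, the second bound holds with $\gamma=2$. If $k=n$, it holds for radial $\phi$, with some $\gamma>0$ locally independent of $\mu$.
\end{prop}

\begin{proof}
We suppress powers of $\|z\|$. They may depend on $v$, on $\phi$ and on the number of steps taken.

\emph{Large $\rho$.} It suffices to prove arbitrary power decay when $v=\theta^a\bar\theta^b\Psi$. Among the $y_j$, only $y_k$ grows with $x$, and it has weight $2$. So Lemma \ref{lem:sol}(1) gives $\theta_k^Nv\ll|x|^{A_0+N/2}$ for $|x|\gg1$, with $A_0$ independent of $N$. Integrate by parts $N$ times using
\[
\psi(-x/z_k)=-\frac{z_k}{\kappa x}\,x\partial_x\psi(-x/z_k).
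\]
This gives $E\ll\rho^{A_0-N/2}$.

\emph{Small $\rho$.} Expand $\psi(-x/z_k)$ in its Taylor series to high order. Since $v$ is moderate and $\cM$ is stable under $x$ and $\bar x$, it suffices to bound
\[
I(v,\phi)=\int v(\rho x)\,\phi(x)\,\dx x .
\]

Suppose that $k<n$. By Lemma \ref{lem:finite}, every $v$ is obtained from finitely many moderate functions by applying $\cR\overline{\cR}$. The operators $x,\bar x,\theta_k,\bar\theta_k$ can be moved onto $\phi$ with no loss in $\rho$. Hence there is an exponent $a\notin\BZ$, independent of $v$ and $\phi$, with $I(v,\phi)\ll\rho^a$. As $\theta_k=1+x\nabla$, we have
\[
(\rho\partial_\rho-2)I(v,\phi)=\rho\,I(\nabla v,x\phi)+\rho\,I(\overline\nabla v,\bar x\phi)\ll\rho^{a+1}.
\]
Integrating from $\rho=1$ gives $I(v,\phi)\ll\rho^{a+1}+\rho^2$ for all $v$ and $\phi$. After finitely many repetitions, $I(v,\phi)\ll\rho^2$.

Suppose that $k=n$ and $\phi$ is radial, and put $\vartheta=\frac12\rho\partial_\rho$. Then
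\[
\vartheta I(v,\phi)=I(\theta_nv,\phi)=I(\bar\theta_nv,\phi).
\]
By Lemma \ref{lem:sol}(1), there is $a$ such that every element of $\cM$ is $O(|x|^a)$ near $x=0$. Put $b_N(\zeta)=\prod_{0\leq i<N}b(\zeta-i)$, and define $b_N'$ likewise from $s',\lambda'$. Lemma \ref{lem:b} gives $b_N(\theta_n)\cM\subset x^N\cM$ and $b_N'(\bar\theta_n)\cM\subset\bar x^N\cM$. So $P(\vartheta)I\ll\rho^{a+N}$ for every $P$ in the ideal $(b_N,b_N')$ of $\BC[\mu][\zeta]$.

Let $b^*$ be the monic greatest common divisor of $b_N$ and $b_N'$ over $\BC(\mu)$. Its roots lie in the sets
\[
(s\pm\lambda_j+\BN)\cap(s'\pm\lambda_j'+\BN)=\sigma_j^\pm+\BN .
\]
For some nonzero polynomial $\Delta(\mu)$, the product $\Delta b^*$ lies in the ideal, so $\Delta(\mu)b^*(\vartheta)I\ll\rho^{a+N}$. Since $I$ is holomorphic in $\mu$, Cauchy's formula removes the factor $\Delta$. Take $N>-a$, and integrate the first order factors of $b^*(\vartheta)$ one at a time from $\rho=1$. This gives $I\ll\rho^\gamma$ for any positive $\gamma$ smaller than $a+N$ and all $2\Re\sigma_j^\pm$.
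\end{proof}

\end{document}
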